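\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\oX}{\overline{X}}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Graph correspondences and $K$-equivalence}
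\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05, 14C25, 14J32, 14M25.}

\begin{abstract}
C.-L.~Wang conjectured that the closure of the graph of a $K$-equivalence between smooth projective varieties induces an isomorphism on rational cohomology. We disprove this conjecture. In every dimension at least four, we construct a birational map between simply connected Calabi--Yau manifolds whose graph annihilates a nonzero algebraic class in $H^4$. The two manifolds are small resolutions of one variety, and their fiber product annihilates the same class.

We also determine exactly how much of the conjecture is true: it holds on the two outer layers of the Hodge diamond, and fails in every other bidegree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi\colon X\dashrightarrow Y$ be a birational map between smooth complex projective varieties of dimension $n$. Resolve it by birational morphisms $f\colon Z\to X$ and $g\colon Z\to Y$ from a smooth projective variety. The map is a \emph{$K$-equivalence} if $f^*K_X=g^*K_Y$. This holds, for instance, whenever $K_X$ and $K_Y$ are both trivial, or both nef.

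A $K$-equivalence preserves Betti numbers, by the $p$-adic arguments of Batyrev and Wang \cite{Bat,Wan98}. It preserves Hodge numbers, by integration on arc spaces \cite{Kon,DL}. Satriano and Sundbo recently showed that the integral cohomology groups are abstractly isomorphic as well \cite{SS}. These arguments compare numerical invariants, and none of them produces a map from the cohomology of $X$ to that of $Y$.

There is an obvious candidate for such a map. The closure $\Gamma_\phi\subseteq X\times Y$ of the graph of $\phi$ acts as a correspondence, giving morphisms of Hodge structures
\[
 (\Gamma_\phi)_*=g_*f^*\colon H^k(X,\Q)\to H^k(Y,\Q).
\]
The following statement is part of the Main Conjectures on $K$-equivalence that Wang formulated in 2001.

\bigskip\noindent{\bf Conjecture} (Wang \cite[\S4.3]{Wan02}){\bf .} {\em
If $\phi$ is a $K$-equivalence, then $(\Gamma_\phi)_*$ is an isomorphism on $H^k(X,\Q)$ for every $k$.}
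\bigskip

Our main result is that this is false, even for Calabi--Yau manifolds in the strictest sense.

\bigskip\noindent{\bf Corollary~\ref{c:cy}.} {\em
For every $n\geq4$, there is a birational map $\phi\colon X_+\dashrightarrow X_-$ between simply connected Calabi--Yau manifolds of dimension $n$ such that
\[
 (\Gamma_\phi)_*\colon H^4(X_+,\Q)\to H^4(X_-,\Q)
\]
is neither injective nor surjective.}
\bigskip

\noindent
The same construction gives smooth minimal fourfolds of general type for which the kernel has arbitrarily large dimension (Theorem~\ref{t:main}). There is also a counterexample among smooth projective toric fourfolds (Example~\ref{e:toric}).

A standard argument with supports proves the conjecture near the boundary of the Hodge diamond. Our examples show that nothing more is true.

\bigskip\noindent{\bf Corollary~\ref{c:range}.} {\em
Fix $n$ and $0\leq p,q\leq n$. The map $(\Gamma_\phi)_*$ is an isomorphism on $H^{p,q}$ for every $K$-equivalence $\phi$ of smooth projective $n$-folds if and only if
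\[
 \min(p,q)\leq1\qquad\text{or}\qquad\max(p,q)\geq n-1.
\]}

\noindent
In particular, four is the smallest dimension in which a counterexample can occur.

When $X$ and $Y$ resolve a common variety $\oX$, a second candidate is the fiber product $X\times_{\oX}Y$, which may have components other than the graph. It does not repair the conjecture.

\bigskip\noindent{\bf Theorem~\ref{t:fiber}} (in part){\bf .} {\em
The manifolds in Corollary~\ref{c:cy} are small resolutions of a projective variety $\oX$. The fiber product $X_+\times_{\oX}X_-$ has dimension $n$, and its $n$-dimensional cycle is not injective on $H^4(X_+,\Q)$ either.}
\bigskip

The evidence for the conjecture came first from threefolds, where flops are well understood \cite{Kol}. Lee, Lin and Wang proved it for ordinary flops in all dimensions, where the graph is even an isomorphism of Chow motives \cite[Theorem~2.1]{LLW}. The fiber product gives an isomorphism of motives for Mukai flops \cite[\S6]{LLW}, and by work of Fu and Wang, for several families of stratified Mukai flops \cite{FW}. Suitable cycles also give isomorphisms for birational hyperk\"ahler manifolds \cite{Huy}, for semismall flops \cite{Liu}, and for simple $K$-equivalences \cite[Theorem~4.5]{Roof}.

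The earlier negative results concern finer invariants. Namikawa showed that the graph of a Mukai flop does not give a derived equivalence \cite{Nam1}. He also found a stratified Mukai flop whose fiber product does not give one, although it is still an isomorphism on Grothendieck groups \cite{Nam2}. We know of no earlier example in which either cycle fails to be invertible on rational cohomology.

Wang also predicted that one can add degenerate cycles to $\Gamma_\phi$ so as to obtain an isomorphism of Chow motives \cite[\S3]{Wan02}. We do not settle that prediction, and our examples are consistent with it (see \S\ref{s:final}).

All of our examples come from one toric singularity of dimension four. It has two small resolutions whose central fibers are unions of two surfaces, $A_1\cup A_2$ and $B_1\cup B_2$. We show that the graph acts by
\begin{equation}\label{eq:key}
 [A_1]\longmapsto-[B_1]-[B_2],\qquad [A_2]\longmapsto-[B_1]-[B_2].
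\end{equation}
The difference $[A_1]-[A_2]$ has self-intersection $2$, so it is nonzero in any smooth compactification.

Sections~\ref{s:graph} and~\ref{s:toric} contain the facts we need about correspondences and toric varieties. We prove \eqref{eq:key} in \S\ref{s:local}, construct the projective examples in \S\ref{s:global}, and treat the fiber product in \S\ref{s:fiber}. The last section describes a factorization of our maps into ordinary flops.

\medskip\noindent
{\it Notation and conventions.}
We work over $\C$. A \define{Calabi--Yau manifold} of dimension $n$ is a smooth connected projective variety $X$ with trivial canonical bundle and $H^i(X,\OO_X)=0$ for $0<i<n$. Chow groups are written $CH_k$, and $\cone{v_1,\ldots,v_r}$ is the convex cone spanned by $v_1,\ldots,v_r$.

\section{Graph correspondences}\label{s:graph}

Keep the notation of the introduction. Since $[\Gamma_\phi]=(f,g)_*[Z]$, the map $(\Gamma_\phi)_*=g_*f^*$ does not depend on $Z$. Its adjoint for the Poincar\'e pairings is $f_*g^*=(\Gamma_{\phi^{-1}})_*$. For a smooth projective variety $T$, the K\"unneth formula identifies $(\Gamma_{\phi\times\mathrm{id}_T})_*$ with $(\Gamma_\phi)_*\otimes\mathrm{id}$.

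We will evaluate $g_*f^*$ on products of divisors, keeping track of supports. Recall that the product of Cartier divisors $D_1,\ldots,D_r$ on a variety of dimension $n$ is defined in $CH_{n-r}(|D_1|\cap\cdots\cap|D_r|)$. It is commutative, satisfies the projection formula for proper maps, and is compatible with restriction to open sets and with cycle classes \cite[\S\S2.3--2.5, \S19.1]{FulIT}.

\begin{lemma}[{Deligne \cite[Corollaire~8.2.8]{Del}}]\label{l:deligne}
Let $X$ be smooth and projective, and let $U\subseteq X$ be a dense open set. The kernel of $H^k(X,\Q)\to H^k(U,\Q)$ is the sum of the images of the Gysin maps from resolutions of the components of $X\setminus U$.
\end{lemma}

The next statement is well known; compare \cite[\S4]{Kol} and \cite[\S2.1]{LLW}. It applies to every $K$-equivalence, since these are isomorphisms in codimension one \cite[\S2.1]{Wan02}.

\begin{proposition}\label{p:outer}
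Suppose $\phi$ is an isomorphism in codimension one. If $\min(p,q)\leq1$ or $\max(p,q)\geq n-1$, then $(\Gamma_\phi)_*\colon H^{p,q}(X)\to H^{p,q}(Y)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $U$ be a common open subset of $X$ and $Y$ whose complements have codimension at least two, and choose $Z$ so that $f$ and $g$ are isomorphisms over $U$. For $\alpha\in H^{p,q}(X)$, the class
\[
 \beta=f_*g^*g_*f^*\alpha-\alpha
\]
has type $(p,q)$ and restricts to zero on $U$. By Lemma~\ref{l:deligne}, it is a sum of classes of types $(p',q')$ with $p',q'\geq2$. Thus $\beta=0$ when $\min(p,q)\leq1$. Exchanging $X$ and $Y$ proves the first case, and the second follows by taking adjoints.
\end{proof}

\section{Toric varieties and products of divisors}\label{s:toric}

Our reference for toric varieties is \cite{FulTV}. Let $N$ be a lattice of rank four, with dual $M$. Let $\Sigma_+$ and $\Sigma_-$ be smooth fans in $N$ with the same support and the same rays, and let $V_+$ and $V_-$ be their toric varieties. A smooth common refinement gives proper birational maps
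\[
 V_+\xleftarrow{\ f\ }W\xrightarrow{\ g\ }V_-.
\]

For a primitive ray generator $v$, let $D_v\subseteq V_+$ be the corresponding divisor. A lattice point $u$ in the support can be expanded in the generators of a cone of $\Sigma_+$ containing it. Write $x_v(u)$ for the coefficient of $v$ in this expansion. It is the order of $D_v$ along the toric valuation $u$.

Fix a two-dimensional cone $\cone{s,t}$ of $\Sigma_-$, with orbit closure $B\subseteq V_-$. Subdivide $\cone{s,t}$ into smooth cones, each contained in a cone of $\Sigma_+$, by adding primitive vectors $u_1,\ldots,u_k$. This defines a smooth toric surface $Q\to\C^2$ with exceptional curves $E_1,\ldots,E_k$. For a ray generator $v\notin\{s,t\}$, put
\[
 C_v=\sum_{i=1}^k x_v(u_i)\,E_i.
\]

\begin{lemma}\label{l:surface}
Let $v,w\notin\{s,t\}$ be ray generators. Suppose $g(f^{-1}(D_v\cap D_w))$ lies in a closed subset of dimension two, so that $g_*(f^*D_v\cdot f^*D_w)$ is a well-defined $2$-cycle. The coefficient of $[B]$ in this cycle is the intersection number $C_v\cdot C_w$ on $Q$.
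\end{lemma}

\begin{proof}
The coefficient can be computed on the affine chart $U=\C^2\times(\C^*)^2$ of $\cone{s,t}$, which meets $B$ in $\{0\}\times(\C^*)^2$. The variety $Q\times(\C^*)^2$ is proper and birational over $U$, and it maps to $V_+$ by the choice of subdivision. Applying the projection formula on a common refinement, we may use it in place of $g^{-1}(U)$. Since $x_v(s)=x_v(t)=0$, the pullback of $D_v$ is $C_v\times(\C^*)^2$, and likewise for $w$. Their product pushes forward to $(C_v\cdot C_w)\,[\{0\}\times(\C^*)^2]$.
\end{proof}

\section{A four-dimensional singularity}\label{s:local}

Let $a,b,c,d$ be a basis of $N$, and set
\[
 a'=c+d-a,\qquad b'=c+d-b,\qquad c'=a+b-c,\qquad d'=a+b-d.
\]
In other words,
\begin{equation}\label{eq:relations}
 a+b=c+c'=d+d',\qquad c+d=a+a'=b+b'.
\end{equation}
Let $\sigma$ be the cone spanned by these eight vectors, and put $S=\Spec\C[\sigma^\vee\cap M]$. We write a linear form as the list of its values on $a,b,c,d$. The form $h=(1,1,1,1)$ equals $1$ on all eight vectors, so $\sigma$ is strictly convex. Let $o\in S$ be the torus-fixed point.

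Two commuting involutions of $N$ preserve $\sigma$:
\begin{align*}
 \iota&\colon\quad a\leftrightarrow b,\quad c\leftrightarrow d,\quad a'\leftrightarrow b',\quad c'\leftrightarrow d';\\
 \tau&\colon\quad a\leftrightarrow c,\quad b\leftrightarrow d,\quad a'\leftrightarrow c',\quad b'\leftrightarrow d'.
\end{align*}
They permute the following linear forms, all of which are nonnegative on $\sigma$.
\begin{equation}\label{eq:facets}
\begin{array}{c|cccc|cccc}
 &a&b&c&d&a'&b'&c'&d'\\ \hline
 m_1&1&0&0&1&0&1&1&0\\
 m_2&0&1&0&1&1&0&1&0\\
 m_3&1&0&1&0&0&1&0&1\\
 m_4&0&1&1&0&1&0&0&1\\
 m_5&0&1&1&1&2&1&0&0\\
 m_6&1&0&1&1&1&2&0&0\\
 m_7&1&1&0&1&0&0&2&1\\
 m_8&1&1&1&0&0&0&1&2
\end{array}
\end{equation}
The independent forms $m_2,m_4,m_5$ vanish on $a$, and the independent forms $m_1,m_3,m_7$ vanish on $a'$. By symmetry, all eight vectors span extremal rays of $\sigma$.

Let $\Sigma_+$ consist of the cones
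\begin{equation}\label{eq:fan}
\begin{aligned}
 &\cone{c,c',x,y},&&x\in\{a,b\},\quad y\in\{a',d'\},\\
 &\cone{a,a',x,y},&&x\in\{c,d\},\quad y\in\{c',b'\},
\end{aligned}
\end{equation}
and their faces. The two rows are exchanged by $\tau$. They share the cone $\cone{a,a',c,c'}$, so there are seven maximal cones. Put $\Sigma_-=\iota(\Sigma_+)$.

\begin{lemma}\label{l:fan}
The collections $\Sigma_\pm$ are smooth fans with support $\sigma$, and they define projective resolutions $V_\pm\to S$. Moreover:
\begin{enumerate}
\item The forms $m_1,\ldots,m_8$ span the cone $\sigma^\vee$.
\item The fiber of $V_+$ over $o$ is the union of the two surfaces
\[
 A_1=D_c\cap D_{c'},\qquad A_2=D_a\cap D_{a'}.
\]
The fiber of $V_-$ over $o$ is the union of the orbit closures $B_1$ and $B_2$ of $\cone{d,d'}$ and $\cone{b,b'}$, respectively.
\item The resolutions are isomorphisms over orbits of codimension at most two, and have fibers of dimension at most one over orbits of codimension three.
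\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat $\Sigma_+$. By \eqref{eq:relations}, the generators of each maximal cone generate $N$, so the cones are smooth.

Assign to $a,b,c,d,a',b',c',d'$ the $\tau$-invariant heights $\psi=(0,1,0,1,0,2,0,2)$. For each cone in the first row of \eqref{eq:fan}, the next table gives a linear form $m$ and the values of $\psi-m$.
\[
\begin{array}{c|c|cccccccc}
 \text{cone}&m&a&b&c&d&a'&b'&c'&d'\\ \hline
 \cone{c,c',a,a'}&(0,0,0,0)&0&1&0&1&0&2&0&2\\
 \cone{c,c',b,a'}&(-1,1,0,-1)&1&0&0&2&0&4&0&1\\
 \cone{c,c',a,d'}&(0,0,0,-2)&0&1&0&3&2&4&0&0\\
 \cone{c,c',b,d'}&(-1,1,0,-2)&1&0&0&3&1&5&0&0
\end{array}
\]
In each row, $\psi-m$ is nonnegative and vanishes exactly on the generators of the cone. Using $\tau$, we see that all seven cones belong to the regular subdivision of $\sigma$ defined by $\psi$.

A facet of one of the seven cones which contains $\cone{c,c'}$ or $\cone{a,a'}$ belongs to two of them. Up to $\tau$, the other facets are
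\[
 \cone{c,b,a'},\quad\cone{c,b,d'},\quad\cone{c,a,d'},\quad
 \cone{c',b,a'},\quad\cone{c',a,d'},\quad\cone{c',b,d'}.
\]
These are annihilated by $m_1,m_1,m_2,m_3,m_5,m_6$, respectively, so they lie in the boundary of $\sigma$. Hence the seven cones cover $\sigma$, and $\psi$ shows that $V_+\to S$ is projective. Every facet of $\sigma$ contains one of these boundary cones, which proves (1).

The vectors $c+c'$ and $a+a'$ are interior to $\sigma$, by (1) and \eqref{eq:facets}. A cone of $\Sigma_+$ containing neither $\cone{c,c'}$ nor $\cone{a,a'}$ is a face of one of the boundary cones just found. This proves (2).

Finally, the fiber over the orbit of a face $\rho$ of $\sigma$ has dimension $\dim\rho-r$, where $r$ is the least dimension of a cone of $\Sigma_+$ meeting the relative interior of $\rho$. Since $\Sigma_+$ has no rays other than those of $\sigma$, (3) follows.
\end{proof}

\begin{lemma}\label{l:gram}
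On $V_+$, we have $A_1^2=A_2^2=2$ and $A_1\cdot A_2=1$. The same holds for $B_1$ and $B_2$ on $V_-$.
\end{lemma}

\begin{proof}
The surfaces $A_1$ and $A_2$ meet transversely in the fixed point of $\cone{a,a',c,c'}$.

The toric boundary of $A_1$ is cut out by $D_a,D_{a'},D_b,D_{d'}$, in this cyclic order. The divisors $D_d$ and $D_{b'}$ do not meet $A_1$. In the basis $a,a',c,c'$ we have
\[
 b=-a+c+c',\qquad d'=-a-a'+2c+c'.
\]
The dual basis therefore gives the following linear equivalences on $A_1$:
\[
 D_a\sim D_b+D_{d'},\qquad D_c\sim-D_b-2D_{d'},\qquad D_{c'}\sim-D_b-D_{d'}\sim-D_a.
\]
It follows that
\[
 A_1^2=(D_c\cdot D_{c'})_{A_1}=\bigl((D_b+2D_{d'})\cdot D_a\bigr)_{A_1}=2.
\]
The remaining statements follow by applying $\tau$ and $\iota$.
\end{proof}

Choose a smooth toric variety $W$, projective over $S$, which dominates $V_+$ and $V_-$ by maps $f$ and $g$. Both maps commute with the projections to $S$, so $g(f^{-1}A_i)\subseteq B_1\cup B_2$. We can now prove \eqref{eq:key}.

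\begin{theorem}\label{t:local}
As cycles on $B_1\cup B_2$,
\[
 g_*(f^*D_c\cdot f^*D_{c'})=g_*(f^*D_a\cdot f^*D_{a'})=-[B_1]-[B_2].
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:surface} to the cone $\cone{d,d'}$ of $B_1$. By \eqref{eq:relations},
\[
 u_1:=d+d'=c+c',\qquad u_2:=2d+d'=a+a'+c'.
\]
These vectors divide $\cone{d,d'}$ into three smooth cones, each lying in a cone of $\Sigma_+$:
\[
 \cone{d,u_2}\subseteq\cone{a,a',d,c'},\qquad
 \cone{u_2,u_1}\subseteq\cone{a,a',c,c'},\qquad
 \cone{u_1,d'}\subseteq\cone{c,c',d'}.
\]
Since $u_2+d'=2u_1$ and $d+u_1=u_2$, the exceptional curves of $Q$ satisfy
\[
 E_1^2=-2,\qquad E_2^2=-1,\qquad E_1\cdot E_2=1.
\]
The expansions of $u_1$ and $u_2$ give
\[
 C_c=E_1,\qquad C_{c'}=E_1+E_2,\qquad C_a=C_{a'}=E_2.
\]
The coefficients of $[B_1]$ in the two cycles are therefore
\[
 E_1\cdot(E_1+E_2)=-1\qquad\text{and}\qquad E_2^2=-1.
\]
The involution $\tau$ preserves both fans, exchanges $A_1$ with $A_2$, and exchanges $B_1$ with $B_2$. So both coefficients of $[B_2]$ equal $-1$ as well.
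\end{proof}

\begin{example}\label{e:toric}
This already gives a projective counterexample. Complete $\Sigma_\pm$ by joining the vector $w=-(a+b)$ to every cone in the boundary of $\sigma$. The resulting fans are projective, as one sees by giving $w$ a large height. The join of $w$ with a three-dimensional cone in $m_i^\perp$ has index $m_i(a+b)$. Thus the only singular maximal cones are $\cone{w,a',b',c}$ and $\cone{w,a',b',d}$, both of index two. The star subdivision at
\[
 \tfrac12(w+a'+b')=c+d-a-b
\]
resolves them, and we obtain two smooth projective toric fourfolds.

The piecewise linear function which equals $1$ on all ten ray generators is the same for the two fans. Indeed, it is linear on $\sigma$ and on the join of $w$ with each non-simplicial facet of $\sigma$, and the fans agree elsewhere. So the fourfolds are $K$-equivalent. By Theorem~\ref{t:local}, the graph annihilates $[A_1]-[A_2]$, and by Lemma~\ref{l:gram} this class has square $2$.
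\end{example}

\section{Calabi--Yau manifolds and minimal models}\label{s:global}

We now place the singularity $S$ inside a complete intersection. Fix integers $n\geq4$ and $e\geq1$, and grade the ring
\[
 R=\C[\sigma^\vee\cap M][z_1,\ldots,z_n]
\]
by $\deg\chi^m=m(a+b)$ and $\deg z_i=1$. Since $a+b$ is interior to $\sigma$, the variety $\Proj R$ is projective, of dimension $n+3$.

The characters $\chi^{m_1},\ldots,\chi^{m_6}$ have degree one, while $\chi^{m_7}$ and $\chi^{m_8}$ have degree two. By Lemma~\ref{l:fan}(1), their only common zero on $S$ is $o$. It follows that the linear system $R_2$ has no base points on $\Proj R$, and that the locus
\[
 \Lambda=\{z_1=\cdots=z_n=\chi^{m_1}=\cdots=\chi^{m_6}=0\}\subseteq\Proj R
\]
has dimension at most one. Put $P=\Proj R\setminus\Lambda$. On $P$, the sheaf $\OO(1)$ is invertible and generated by $R_1$, and the preimage of $P$ in $S\times\C^n$ is a principal $\C^*$-bundle over $P$.

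For $V=V_+$, $V_-$ or $W$, take the preimage of this bundle in $V\times\C^n$ and divide by $\C^*$. This gives smooth toric varieties $P_+$, $P_-$ and $P_W$. They are projective over $P$, because a torus-invariant relatively ample divisor descends to the quotient. Over each open set $\{z_i\neq0\}$ they are the products $V\times\C^{n-1}$, compatibly with $f$ and $g$. We keep the names $f$, $g$ and $D_v$ for the induced maps and divisors.

The point $o\in S$ gives a subvariety $\P^{n-1}\subseteq P$. Its preimage in $P_+$ is $\mathbf A_1\cup\mathbf A_2$, where $\mathbf A_i\to\P^{n-1}$ is a locally trivial bundle with fiber $A_i$. Similarly, its preimage in $P_-$ is $\mathbf B_1\cup\mathbf B_2$.

Choose general elements $F_1,F_2\in R_2$ and $F_3\in R_e$. The first two have no common zero on $\Lambda$, so
\[
 \oX=\{F_1=F_2=F_3=0\}
\]
is projective and contained in $P$. Let $X_\pm\subseteq P_\pm$ and $Z\subseteq P_W$ be its preimages. By Bertini's theorem, the successive zero loci are smooth in $P_\pm$ and $P_W$, and are transverse to all torus orbits, including those of $P$. In particular,
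\[
 C=\oX\cap\P^{n-1}
\]
is smooth, of dimension $n-4$ and degree $4e$. Let $\cA_i\subseteq X_+$ and $\cB_i\subseteq X_-$ be the restrictions of $\mathbf A_i$ and $\mathbf B_i$ to $C$. They have codimension two.

\begin{proposition}\label{p:models}
The varieties $X_+$ and $X_-$ are simply connected smooth projective $n$-folds, and the induced birational map $\phi\colon X_+\dashrightarrow X_-$ is a $K$-equivalence resolved by $Z$. We have
\[
 \omega_{X_\pm}\cong\OO(e+2-n)\qquad\text{and}\qquad H^i(X_\pm,\OO)=0\quad(0<i<n),
\]
where $\OO(1)$ is pulled back from an ample line bundle on $\oX$.
\end{proposition}

\begin{proof}
We use the following case of the Lefschetz theorem of Goresky and MacPherson \cite[Part~II, \S1.1]{GM}. Let $U$ be a smooth connected variety of dimension $r\geq3$, and let $U\to\P^N$ be a morphism, not necessarily proper. Suppose that for each $k\geq0$, the points with $k$-dimensional fiber form a set of dimension at most $r-2k$. Then the preimage of a general hyperplane is connected and has the same fundamental group as $U$.

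The varieties $P_\pm$ are simply connected, since they are smooth and contain $\C^{n+3}$ as a dense open set. By Lemma~\ref{l:fan}, the maps $P_\pm\to P$ satisfy the condition on fibers, and transversality preserves it at each step. The morphism defined by $R_2$ is finite on $\Proj R$, and the one defined by $R_e$ is finite on $\{F_1=F_2=0\}$. Three applications of the theorem show that $X_\pm$ are connected and simply connected. By transversality, each of $X_+$, $X_-$ and $Z$ is the closure of its intersection with the open torus. These intersections coincide, so $Z$ is irreducible and resolves a birational map $\phi$.

Let $t_1,\ldots,t_4$ be coordinates on the torus of $S$. Since $h$ equals $1$ on every ray generator, the form
\[
 \chi^h\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_4}{t_4}\wedge dz_1\wedge\cdots\wedge dz_n
\]
is regular and nowhere zero on both $V_+\times\C^n$ and $V_-\times\C^n$. It has degree $h(a+b)+n=n+2$, so $\omega_{P_\pm}\cong\OO(-n-2)$. Adjunction gives $\omega_{X_\pm}\cong\OO(e+2-n)$. The two isomorphisms agree on the open torus, so $\phi$ is a $K$-equivalence.

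The ring $R$ is Cohen--Macaulay \cite[\S2.1]{FulTV}, and $F_1,F_2,F_3$ is a regular sequence. Hence $H^i(\oX,\OO)=0$ for $0<i<n$. The toric resolutions $\pi\colon P_\pm\to P$ satisfy $R\pi_*\OO=\OO_P$ \cite[\S3.5]{FulTV}. Applying the projection formula to the Koszul complex of $F_1,F_2,F_3$ gives $R\pi_*\OO_{X_\pm}=\OO_{\oX}$, and the vanishing follows.
\end{proof}

\begin{theorem}\label{t:main}
The class $\delta=[\cA_1]-[\cA_2]\in H^4(X_+,\Q)$ is nonzero, and $(\Gamma_\phi)_*\delta=0$. If $n=4$, the kernel of $(\Gamma_\phi)_*$ on $H^4(X_+,\Q)$ has dimension at least $4e$.
\end{theorem}

\begin{proof}
Let $(v,w)$ be $(c,c')$ if $i=1$, and $(a,a')$ if $i=2$. Then $\cA_i$ is the transverse intersection of $D_v$ and $D_w$ on $X_+$. On the ambient toric varieties, we have
\begin{equation}\label{eq:ambient}
 g_*(f^*D_v\cdot f^*D_w)=-[\mathbf B_1]-[\mathbf B_2]
 \qquad\text{in }CH_{n+1}(\mathbf B_1\cup\mathbf B_2).
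\end{equation}
Indeed, this group is free on $[\mathbf B_1]$ and $[\mathbf B_2]$. The coefficients can be read off over $\{z_1\neq0\}$, where they are given by Theorem~\ref{t:local}.

Now intersect \eqref{eq:ambient} with the three divisors $\{F_j=0\}$. Their pullbacks to $P_W$ cut out $Z$, so commutativity and the projection formula give
\begin{equation}\label{eq:global}
 (\Gamma_\phi)_*[\cA_i]=-[\cB_1]-[\cB_2]\qquad(i=1,2).
\end{equation}
Thus $(\Gamma_\phi)_*\delta=0$.

Let $H=c_1(\OO(1))$. The class $[\cA_j]\cdot H^{n-4}$ is represented by $4e$ fibers of $\cA_j\to C$. On each fiber, $\OO(D_v)$ and $\OO(D_w)$ restrict to the corresponding line bundles on $A_j\subseteq V_+$. Lemma~\ref{l:gram} now gives
\[
 \delta^2\cdot H^{n-4}=4e\,(A_1-A_2)^2=8e,
\]
so $\delta\neq0$.

Suppose $n=4$. Then $C$ consists of $4e$ points $x$, and $\cA_i$ and $\cB_j$ are disjoint unions of surfaces $A_i^x$ and $B_j^x$. The refined pullback of $[A_i^x]$ to $Z$ is supported over $x$, so $(\Gamma_\phi)_*[A_i^x]$ is a combination of $[B_1^x]$ and $[B_2^x]$. By Lemma~\ref{l:gram}, the classes $[B_j^x]$ are linearly independent, so \eqref{eq:global} holds for each $x$ separately. The $4e$ classes $[A_1^x]-[A_2^x]$ therefore lie in the kernel. They are independent, being pairwise orthogonal and of square $2$.
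\end{proof}

For $e>n-2$, the varieties $X_\pm$ are smooth minimal models of general type. The case $e=n-2$ gives the result stated in the introduction.

\begin{corollary}\label{c:cy}
For every $n\geq4$, there is a birational map $\phi\colon X_+\dashrightarrow X_-$ between simply connected Calabi--Yau manifolds of dimension $n$ such that $(\Gamma_\phi)_*\colon H^4(X_+,\Q)\to H^4(X_-,\Q)$ is neither injective nor surjective.
\end{corollary}

\begin{proof}
Take $e=n-2$ in Proposition~\ref{p:models} and Theorem~\ref{t:main}. The map is not injective, and its source and target have the same dimension \cite{Bat}.
\end{proof}

\begin{corollary}\label{c:range}
Fix $n$ and $0\leq p,q\leq n$. The map $(\Gamma_\phi)_*$ is an isomorphism on $H^{p,q}$ for every $K$-equivalence $\phi$ of smooth projective $n$-folds if and only if $\min(p,q)\leq1$ or $\max(p,q)\geq n-1$.
\end{corollary}

\begin{proof}
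One direction is Proposition~\ref{p:outer}. For the other, suppose $2\leq p,q\leq n-2$. Take the Calabi--Yau fourfolds $X_\pm$ above and an abelian variety $T$ of dimension $n-4$. There is a nonzero class $\eta\in H^{p-2,q-2}(T)$. Then $\delta\otimes\eta$ is a nonzero class of type $(p,q)$ on $X_+\times T$, and the graph of the $K$-equivalence $\phi\times\mathrm{id}_T$ annihilates it.
\end{proof}

\section{The fiber product}\label{s:fiber}

We keep the notation of \S\ref{s:global}, with $n\geq4$ and $e\geq1$ arbitrary. To find the cycle of the fiber product, we need the multiplicities of its components.

\begin{lemma}\label{l:reduced}
Each $A_i\times B_j$ is a component of $V_+\times_SV_-$ of multiplicity one.
\end{lemma}

\begin{proof}
Using $\tau$, we may assume $i=1$. Let $\OO$ be the local ring of the fiber product at the generic point of $A_1\times B_j$. Write $\xi_v$ and $\eta_v$ for local equations of the toric divisors on the first and second factors. The maximal ideal of $\OO$ is generated by $\xi_c,\xi_{c'}$ and the two equations of $B_j$, and we must show that it is zero. For $m\in\sigma^\vee\cap M$, the two pullbacks of $\chi^m$ are equal in $\OO$. Up to units, they are the monomials in the $\xi$'s and in the $\eta$'s with exponents given by \eqref{eq:facets}.

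Suppose $j=1$. The form $\mu=m_1-m_2=m_3-m_4$ is nonzero and vanishes on $c,c',d,d'$. So $\chi^\mu$ is a nonconstant function on the open orbits of $A_1$ and of $B_1$, and the difference of its two pullbacks is a unit in $\OO$. Pulling back the identities $\chi^{m_1}=\chi^\mu\chi^{m_2}$ and $\chi^{m_3}=\chi^\mu\chi^{m_4}$ from both factors, we find $\chi^{m_2}=\chi^{m_4}=0$ in $\OO$. The first equation gives $\xi_{c'}=\eta_d=0$, and the second gives $\xi_c=\eta_{d'}=0$.

Suppose $j=2$. The characters $m_1,m_2,m_3$ give equalities of ideals
\[
 (\xi_{c'})=(\eta_{b'}),\qquad(\xi_{c'})=(\eta_b),\qquad(\xi_c)=(\eta_{b'}).
\]
Thus each of the four equations generates the maximal ideal $I$. The character $m_5$ gives $(\xi_c)=(\eta_b\eta_{b'})$, so $I=I^2$. By Nakayama's lemma, $I=0$.
\end{proof}

\begin{theorem}\label{t:fiber}
The scheme $X_+\times_{\oX}X_-$ has dimension $n$, and its $n$-dimensional cycle is
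\[
 \Phi=[\Gamma_\phi]+\sum_{i,j=1}^2[\cA_i\times_C\cB_j].
\]
It satisfies $\Phi_*\delta=0$. In particular, $\Phi_*$ is not injective on $H^4(X_+,\Q)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:fan}(3), the fiber product coincides with the graph over the strata of $\oX$ coming from orbits of codimension at most two in $S$. Over those coming from orbits of codimension three, it has dimension at most $(n-3)+2$. Over $C$ it is the union of the $n$-dimensional varieties $\cA_i\times_C\cB_j$. These have multiplicity one, by Lemma~\ref{l:reduced} and because $F_1,F_2,F_3$ cut out the reduced scheme $C$ in $\P^{n-1}$. This proves the formula for $\Phi$.

The correspondence $[\cA_i\times_C\cB_j]$ restricts a class to $\cA_i$, integrates over the fibers of $\cA_i\to C$, pulls back to $\cB_j$, and pushes forward to $X_-$. It therefore sends $\delta$ to
\[
 \bigl(A_i\cdot(A_1-A_2)\bigr)\,[\cB_j].
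\]
By Lemma~\ref{l:gram}, the coefficient is $1$ for $i=1$ and $-1$ for $i=2$. The four extra terms cancel, and $(\Gamma_\phi)_*\delta=0$ by Theorem~\ref{t:main}.
\end{proof}

\section{Final remarks}\label{s:final}

Fujino and Sato recently found smooth minimal fourfolds which cannot be joined by elementary flops through smooth varieties \cite{FS}. Our examples are of a different kind, since they are composites of six ordinary $\P^1$-flops.

To see this, give $a,b,c,d$ height $0$, give $a'$ and $c'$ heights $x$ and $y$, and give $b'$ and $d'$ a very large height. The first six vectors span the cone over a triangular prism, and the last two add pyramids over two of its square faces. For $x,y<0$ the resulting fan is $\Sigma_+$. Crossing the lines $x=0$, $x+y=0$ and $y=0$ in turn exchanges the diagonals
\[
 \cone{a,a'}\leadsto\cone{c,d},\qquad
 \cone{a',c'}\leadsto\cone{b,d},\qquad
 \cone{c,c'}\leadsto\cone{a,b}
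\]
of the three squares. Each exchange is an ordinary $\P^1$-flop. For $x,y>0$ the maximal cones are
\[
 \cone{a,b,v,w}\ \ (v\in\{c,c'\},\ w\in\{d,d'\}),\qquad
 \cone{c,d,v,w}\ \ (v\in\{a,a'\},\ w\in\{b,b'\}).
\]
This fan is invariant under $\iota$, so three more flops lead to $\Sigma_-$. It is the union of two overlapping copies of the fan of a small resolution of the cone over $\P^1\times\P^1\times\P^1$. Donovan has studied the relation among the flop functors for that singularity \cite{Don}.

Applying the construction of \S\ref{s:global} to the intermediate fans joins $X_+$ to $X_-$ by ordinary flops. By \cite[Theorem~2.1]{LLW}, the composite of their six graph correspondences is an isomorphism of Chow motives. Thus Wang's conjecture holds for each factor and fails for the composite map. In particular, invertibility of the graph cannot be deduced from a factorization into flops.

Our method gives no example with a holomorphic symplectic form, and that case of the conjecture remains of interest.

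\begin{question}
Does the graph of a birational map between projective hyperk\"ahler manifolds always induce an isomorphism on rational cohomology?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bat} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, Cambridge Univ. Press, 1999, 1--11.

\bibitem{Roof} \emph{A classification of simple $K$-equivalences by roof type}, preprint, arXiv:2612.40882.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{Don} W.~Donovan, \emph{Relating derived equivalences for simplices of higher-dimensional flops}, arXiv:2108.10541.

\bibitem{FW} B.~Fu and C.-L.~Wang, \emph{Motivic and quantum invariance under stratified Mukai flops}, J. Differential Geom. \textbf{80} (2008), 261--280.

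\bibitem{FS} O.~Fujino and H.~Sato, \emph{Smooth minimal fourfolds not connected by smooth elementary flops}, arXiv:2611.24292.

\bibitem{FulTV} W.~Fulton, \emph{Introduction to toric varieties}, Princeton Univ. Press, 1993.

\bibitem{FulIT} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Huy} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113.

\bibitem{Kol} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem{Kon} M.~Kontsevich, lecture at Orsay, December 1995.

\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. \textbf{172} (2010), 243--290.

\bibitem{Liu} W.~Liu, \emph{Motivic equivalence under semismall flops}, preprint, 2016.

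\bibitem{Nam1} Y.~Namikawa, \emph{Mukai flops and derived categories}, J. Reine Angew. Math. \textbf{560} (2003), 65--76.

\bibitem{Nam2} Y.~Namikawa, \emph{Mukai flops and derived categories II}, arXiv:math/0305086.

\bibitem{SS} M.~Satriano and E.~Sundbo, \emph{$K$-equivalence and integral cohomology}, arXiv:2601.22085.

\bibitem{Wan98} C.-L.~Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. \textbf{50} (1998), 129--146.

\bibitem{Wan02} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, Second International Congress of Chinese Mathematicians (Taipei, 2001), arXiv:math/0204160.

\end{thebibliography}

\end{document}
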